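\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{float}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rn}{\{0,1\}}
\newcommand{\sym}{\mathsf{SYM}}
\newcommand{\any}{\mathsf{ANY}}
\newcommand{\acc}{\mathsf{ACC}}
\newcommand{\cls}[1]{\sym \circ \overrightarrow{\any}_{#1}}
\newcommand{\bo}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\disc}{\operatorname{disc}}

\title{\bf Multiparty Communication Complexity of\\ Composed Functions with Wide Blocks}
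\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Number On the Forehead model, $k$ players evaluate a function of a matrix, and player $i$ sees every row but the $i$-th. No explicit function is known to be hard when $k$ is well above the logarithm of the input length. The usual candidates for crossing this \emph{$\log n$ barrier} are \emph{composed functions}: the matrix has $n$ columns of $t$-bit entries, an inner function is applied to each column, and a symmetric function is applied to the results. Chattopadhyay and Saks showed that all of them are easy with about $2^t \log n$ players. With fewer than $2^t$ players and arbitrary inner functions, the best known saving over the trivial cost $nt$ was a factor of $k$.

We show that the exponential dependence on $t$ is unnecessary for polynomial savings. For every constant $a$, \emph{every} composed function with a symmetric outer function has a deterministic two-round protocol of cost $n/k^a + \bo{k \log(nk)}$, provided that $t \leq k^{1/(\log\log k)^{\bo{a}}}$. Thus $n^{\varepsilon}$ players can compute it with $\bo{n^{\varepsilon}}$ bits for all $t \leq n^{1/(\log \log n)^c}$, where $c$ depends only on $\varepsilon$. Such a statement was previously known only for $t = \bo{\log n}$, and it is false for $t \gg n^{\varepsilon}$. A second protocol has cost $n^{\bo{\sqrt{t}/\log k}} \cdot k\log(nk)$, and gives cost $n^{o(1)}$ with polylogarithmically many players when $t = o((\log\log n)^2)$.

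It follows that the loss of $2^k$ in the XOR lemma of Viola and Wigderson cannot be reduced to a polynomial in $k$ for \emph{any} function of small discrepancy in this range of widths, not even a random one.

\bigbreak\noindent{\bf Keywords:} Communication complexity, Number On the Forehead model, Composed functions, Log n barrier, XOR lemma, Matching vectors.
\end{abstract}

\section{Introduction}

\subsection{The Number On the Forehead model}

In the \emph{Number On the Forehead} (NOF) model of Chandra, Furst and Lipton \cite{CFL83}, an input $(x_1,\dots,x_k)$ is shared among $k$ players, and player $i$ sees all of it but $x_i$. The players write bits on a public board, following a deterministic protocol, until the value of a given function can be read from the board. The \emph{cost} is the number of bits written in the worst case. Local computation is free.

A protocol is \emph{simultaneous} if no message depends on an earlier one. The protocols of this paper have \emph{two rounds}: one player writes a message, and then the others reply simultaneously.

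\subsection{The log n barrier and XOR lemmas}

The known lower bounds for explicit functions decay exponentially with $k$. A typical one is the bound $\Omega(n/4^k)$ for the Generalized Inner Product \cite{BNS92}, which says nothing when $k \geq \log n$. Functions in $\acc^0$ have protocols of polylogarithmic cost for polylogarithmically many players \cite{HG91,BT94}, so strong bounds beyond this \emph{$\log n$ barrier} would be circuit lower bounds as well.

Counting arguments do not suffer from this decay. Most functions $g : (\rn^t)^k \to \rn$ require $t - \log(k+2)$ bits of communication (see \cite{AK14}). Likewise, define the \emph{discrepancy}
\[ \disc(g) = \max_{\chi_1,\dots,\chi_k} \Big| \mathbb{E}_x \Big[ (-1)^{g(x)} \prod_{i=1}^k \chi_i(x) \Big] \Big| , \]
where $\chi_i$ takes values $\pm 1$ and does not depend on $x_i$. By Hoeffding's inequality and a union bound, a random $g$ has discrepancy $\mathcal{O}(\sqrt{k/2^t})$.

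This suggests taking a small random $g$ and amplifying its hardness. Let $g^{\oplus n}$ be the XOR of $n$ independent copies of $g$. The XOR lemma of Viola and Wigderson \cite{VW08} gives
\begin{equation}
  \label{Eq:xor}
  \disc(g^{\oplus n}) \leq \disc(g)^{n/2^k}.
\end{equation}
Suppose that $2^k$ could be replaced by a polynomial in $k$, just for a random $g$ with $t = \bo{\log k}$. Then $g^{\oplus n}$ would require $n/\operatorname{poly}(k)$ bits. The barrier would fall to a function whose only non-explicit ingredient is a table of size $2^{\bo{k \log k}}$. We will see that no such improvement holds, whatever $g$ is.

\subsection{Composed Functions}

The function $g^{\oplus n}$ belongs to the following family.

\begin{definition}
  Let the input be a $k \times n$ matrix with entries in $\rn^t$ and columns $C_1,\dots,C_n$, whose $i$-th row is on the forehead of player $i$. The class $\cls{t}$ consists of the functions $f(g_1(C_1),\dots,g_n(C_n))$, where $f : \rn^n \to \rn$ is symmetric and $g_1,\dots,g_n : (\rn^t)^k \to \rn$ are arbitrary. The parameter $t$ is the \emph{block-width}.
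\end{definition}

For $t = 1$, the work of Grolmusz \cite{Gro94}, Babai \emph{et al.} \cite{BGKL04} and Ada \emph{et al.} \cite{ACFN15} shows that the whole class is easy for $\bo{\log n}$ players. Candidates for breaking the barrier, such as those of \cite{BKL95,BGKL04}, therefore use wider blocks. Chattopadhyay and Saks \cite{CS14} gave a protocol for every $t$, which needs about $2^t \log n$ players. Hamoudi \cite{Ham18} gave a deterministic simultaneous protocol for constant $t$ and symmetric inner functions, and asked for protocols that reach larger blocks and larger families of functions.

When $k < 2^t$, the best general protocol that we know of is the \emph{multiplexing} protocol of Aharoni and Kushilevitz \cite{AK14}. It has cost $\bo{nt/k + k \log n}$ on $\cls{t}$.

\subsection{Summary of Results and Comparison to Previous Protocols}

We first state our results, which Table \ref{Tab:summary} compares with earlier ones. We then explain the proofs and the origin of the ideas that they use.

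\subparagraph*{Our results} The main result (Theorem \ref{Thm:wide}) is a deterministic two-round protocol for all of $\cls{t}$, of cost $n/k^a + \bo{k\log(nk)}$. It applies whenever
\begin{equation}
  \label{Eq:range}
  \log (t \log k) \leq \frac{\log k}{(\log\log k)^{40a}} ,
\end{equation}
where $a$ is any positive integer, not necessarily constant. This has three consequences.
\begin{itemize}
  \item With $n^{\varepsilon}$ players the cost is $\bo{n^{\varepsilon}}$ for all $t \leq n^{1/(\log\log n)^{c}}$, where $c = c(\varepsilon)$. The protocol of \cite{CS14} needs $t < \varepsilon \log n$. A single random column costs about $t$ bits, so no protocol can reach $t \gg n^{\varepsilon}$.
  \item For $t \leq 2^{(\log n)^{0.99}}$, both the number of players and the cost can be $n^{o(1)}$.
  \item Every $g$ whose width satisfies (\ref{Eq:range}) has $\disc(g^{\oplus n}) \geq 2^{-n/k^a - \bo{k \log(nk)}}$. So no function of discrepancy at most $1/2$ and, say, width $t \leq 2^{(\log k)^{0.99}}$ satisfies (\ref{Eq:xor}) with a polynomial in place of $2^k$, once $k$ is large.
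\end{itemize}
A second and simpler protocol (Theorem \ref{Thm:narrow}) needs fewer players when the blocks are narrow. Its cost is $n^{\bo{\sqrt t/\log k}} \cdot k\log(nk)$. It achieves cost $n^{o(1)}$ with $\log^{15} n$ players for $t = o((\log\log n)^2)$. For $t = \bo{\log n}$, the number of players and the cost are both $2^{\bo{\log^{3/4} n}}$.

Our protocols are not simultaneous, and for wide blocks they do not reach polylogarithmic cost. Whether some composed function breaks the $\log n$ barrier remains open.

\begin{table}[H]
  \centering\small
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|l|l|c|l|}
    \hline
    & Inner functions & Cost & Simult. & Condition \\ \hline
    \cite{ACFN15} & any, $t=1$ & $\mathcal{O}(\log^3 n)$ & Yes & $k > 1 + 2\log n$ \\ \hline
    \cite{Ham18} & symmetric & $2^{\mathcal{O}(2^t)} (\log n)^{2^{t+1}}$ & Yes & $k \geq 4^{2^{t}} \log n$ \\ \hline
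    \cite{CS14} & any & $\mathcal{O}(2^t \log n \log(2^t n))$ & No & $k > 1 + 2^t \log(3n)$ \\ \hline
    \cite{AK14} & any & $\mathcal{O}(nt/k + k\log n)$ & No & none \\ \hline
    \textbf{Theorem \ref{Thm:narrow}} & any & $n^{\mathcal{O}(\sqrt t/\log k)} \cdot k\log(nk)$ & No & $k \geq (2^{\sqrt t} \log n)^{14}$ \\ \hline
    \textbf{Theorem \ref{Thm:wide}} & any & $n/k^a + \mathcal{O}(k\log(nk))$ & No & $t \leq k^{1/(\log\log k)^{\mathcal{O}(a)}}$ \\ \hline
  \end{tabular}
  \caption{Deterministic protocols for composed functions with a symmetric outer function. The protocol of \cite{CS14} becomes simultaneous with public coins.}
  \label{Tab:summary}
\end{table}

\noindent\underline{Guessing or decoding an entry.} In both earlier protocols for wide blocks, each column has a player who comes to know her own entry. In \cite{CS14} she guesses it, which succeeds with probability $2^{-t}$ and explains the number of players. In \cite{AK14} she decodes it from the XOR of $k-1$ entries taken from different rows and columns. A message of $c$ bits tells each player at most $c$ bits, so decoding saves at most a factor of $k$.

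\medskip
\noindent\underline{Superposing columns without decoding them.} We give each column a small committee of players, encode the entries of this committee as a vector, and announce the \emph{sum} of the vectors of all columns. Nobody needs to decode anything. The vector of one column equals the public sum minus the vectors of the other columns. If the committees have small intersections, each subtracted vector is known to most members of the committee. The committee thus holds a replicated secret sharing of its own vector, in which the other columns serve as the randomness. With the simplest encoding, the analysis becomes the box game of Chv\'atal and Erd\H{o}s \cite{CE78}, and this gives Theorem \ref{Thm:narrow}.

\medskip
\noindent\underline{Matching vectors.} For wide blocks we encode with matching vectors \cite{BBR94,Gro00} and use the decoding identity of Efremenko \cite{Efr12} (see also \cite{Yek08,DGY11}). In the language of private information retrieval, the committee members are the servers, their entries form the address, and the rest of the column determines the database. Retrieval schemes were used to compute arbitrary functions in \cite{IK04}, and the passage from replicated shares to points on a line comes from \cite{CDI05,BIKO12}. This step requires that each other column meet the committee at most once, which limits it to about $k^2$ columns.

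\medskip
\noindent\underline{Merging and unmasking.} To go past $k^2$, we do not announce the sums. We treat the sums produced by different groups of columns as new addresses, and we encode and superpose them again. The groups are placed on heavily overlapping sets of players, using a Behrend-type construction of Ruzsa--Szemer\'edi graphs \cite{Beh46,RS78,AMS13}. Each such step returns the right value only up to an unknown root of unity, which we call a \emph{mask}. The same factor arises in distributed point functions, where a dealer shares a correction \cite{BGIK22}. We have no room for one correction per column, so we superpose the corrections as well. After $\Lambda$ levels we handle $\Delta^{\Lambda^2}$ columns with $\Delta^{\bo{\Lambda}}$ players, and only the last sum is announced.

\section{Digests and Blind Functions}
\label{Sec:schemes}

Logarithms are in base $2$, $[n] = \{1,\dots,n\}$, and $\ind{\cdot}$ is the indicator of a condition. The block-width $t$ is fixed throughout. Both protocols come from one kind of object, which does not refer to the inner functions. We begin with the assignment of committees to columns.

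\begin{definition}
  A \emph{layout} consists of a set $J$ of \emph{columns}, a set $S$ of \emph{seats}, a set $Q$, and a map $a_j : S \to Q$ for each $j \in J$. Its \emph{players} are the elements of $S \times Q$. The player of column $j$ at seat $\sigma$ is $w_j(\sigma) = (\sigma, a_j(\sigma))$.

  A \emph{table} is an array $y = (y_{j,\sigma})_{j \in J, \sigma \in S}$ with entries in $\rn^t$. The entry $y_{j,\sigma}$ \emph{belongs} to the player $w_j(\sigma)$. We write $y_j = (y_{j,\sigma})_{\sigma \in S}$.
\end{definition}

\begin{definition}
  A function on tables is \emph{blind} to a player $w$ if it does not depend on the entries that belong to $w$. A \emph{digest} of length $L \geq 1$ is any map $D$ from tables to $\rn^L$. A function $h$ is \emph{$D$-blind} to $w$ if $h(y) = F(D(y),y)$ for some $F$ such that $F(z,\cdot)$ is blind to $w$ for every $z \in \rn^L$.
\end{definition}

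In words, $w$ can evaluate $h$ once the digest is announced. Any function of functions that are $D$-blind to $w$ is again $D$-blind to $w$.

\begin{definition}
  \label{Def:scheme}
  An \emph{$(n,p,q,L)$-scheme} is a layout with $|J| = n$, $|S| = p$ and $|Q| = q$, together with a digest $D$ of length $L$, such that for every $j \in J$ and $\alpha \in (\rn^t)^S$ there is an identity
  \[ \ind{y_j = \alpha} = \sum_{\sigma \in S} h_\sigma(y), \]
  in which each $h_\sigma$ is complex-valued and $D$-blind to $w_j(\sigma)$.
\end{definition}

\begin{example}
  Multiplexing is a $(q,1,q,t)$-scheme. There is one seat, each column has its own player, and the digest is the XOR of all entries.
\end{example}

\begin{proposition}
  \label{Prop:protocol}
  Suppose that there is an $(n_0,p,q,L)$-scheme. Then every function in $\cls{t}$ with $n$ columns and more than $K = pq$ players has a deterministic two-round protocol of cost at most $\lceil n/n_0 \rceil L + K \lceil \log(K(n+1)) \rceil$.
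\end{proposition}

\begin{proof}
  It suffices to compute $\Sigma = \sum_j g_j(C_j)$. Identify the players of the layout with the first $K$ rows. Split the columns into $\lceil n/n_0 \rceil$ batches, and identify each batch with a subset of $J$. A batch defines a table: $y_{j,\sigma}$ is the entry of column $j$ in row $w_j(\sigma)$, or $0^t$ if $j$ is unused. Player $K+1$ sees all these tables and announces their digests.

  Let $g_j^\alpha$ be the value of $g_j$ on $C_j$ after the entries in the rows $w_j(\sigma)$, $\sigma \in S$, have been overwritten with $\alpha$. This value does not depend on any of these rows, and
  \[ g_j(C_j) = \sum_\alpha g_j^\alpha \cdot \ind{y_j = \alpha}. \]
  Substitute the identities of Definition \ref{Def:scheme}. Player $w_j(\sigma)$ can evaluate each term $g_j^\alpha h_\sigma(y)$. Collecting the terms of each player gives $\Sigma = \sum_{w=1}^K H_w$, where player $w$ knows $H_w$.

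  Player $w$ announces $\lfloor K \operatorname{Re} H_w \rfloor$ modulo $K(n+1)$. Before reduction, the sum of these integers lies in $(K(\Sigma - 1), K\Sigma]$. Since $0 \leq \Sigma \leq n$, its residue determines $\Sigma$.
\end{proof}

\section{Protocols for $\cls{t}$}

Section \ref{Sec:slice} treats narrow blocks and is independent of the rest. Sections \ref{Sec:merge} and \ref{Sec:unmask} give two transformations of schemes, which Section \ref{Sec:iterate} alternates to prove the main theorem.

\subsection{The Slicing part}
\label{Sec:slice}

We cut each entry into about $\sqrt t$ slices and remove the dependence on one slice at a time. Each slice costs half of the committee.

\begin{lemma}
  \label{Lem:slice}
  Let $R = \lceil \sqrt t \rceil$, $\ell \geq 1$ and $p = \ell 2^R$. For every prime $q \geq p$ there is a $(q^{\ell+1},p,q,L)$-scheme with $L \leq R\, 2^{6\ell R} \lceil \log(q^{\ell+1}+1) \rceil$.
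\end{lemma}

\begin{proof}
  The columns are the polynomials of degree at most $\ell$ over $Q = \F_q$. The seats are $p$ elements of $\F_q$, and $a_j(\sigma) = j(\sigma)$. Two distinct columns have at most $\ell$ players in common.

  Cut each entry into $R$ slices of at most $R$ bits. For $U \subseteq S$, let $y^\rho_{j,U}$ be the list of the $\rho$-th slices of the entries $y_{j,\sigma}$, $\sigma \in U$. The digest $D$ consists of the numbers
  \[ A_{\rho,U,\beta} = \sum_{j \in J} \ind{y^\rho_{j,U} = \beta} \]
  for all $\rho \in [R]$, all $U$ of size $2\ell$, and all possible $\beta$. Since $\binom{p}{2\ell} \leq (e2^{R-1})^{2\ell} \leq 2^{2\ell(R+1)}$, there are at most $R\,2^{6 \ell R}$ of them.

  Fix a column $j$. For $V \subseteq S$ and $0 \leq \rho \leq R$, say that a function has \emph{type $(V,\rho)$} if it is determined by
  \begin{itemize}
    \item the digest,
    \item the entries that belong to none of the players $w_j(\sigma)$, $\sigma \in V$, and
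    \item the slices $\rho+1,\dots,R$ of the entries $y_{j,\sigma}$, $\sigma \in V$.
  \end{itemize}
  A function of type $(V,\rho)$ also has type $(V',\rho)$ for $V' \subseteq V$.

  Let $\rho < R$ and $|V| = \ell 2^{R-\rho}$. We claim that a function $h$ of type $(V,\rho)$ is a sum of functions of types $(V',\rho+1)$ with $|V'| = |V|/2$. Partition $V$ into $c = |V|/(2\ell)$ sets $U_1,\dots,U_c$ of size $2\ell$. Then
  \begin{align*}
    h &= \sum_{\beta_1,\dots,\beta_c} h_\beta \prod_{i=1}^c \ind{y^{\rho+1}_{j,U_i} = \beta_i} \\
      &= \sum_{\beta_1,\dots,\beta_c} h_\beta \prod_{i=1}^c \Big( A_{\rho+1,U_i,\beta_i} - \sum_{j' \neq j} \ind{y^{\rho+1}_{j',U_i} = \beta_i} \Big),
  \end{align*}
  where each $h_\beta$ has type $(V,\rho+1)$. Expand the products. A resulting term contains at most $c$ indicators from other columns, and each of them is blind to all but at most $\ell$ players of column $j$. As $c\ell = |V|/2$, there is $V' \subseteq V$ of size $|V|/2$ such that all these indicators are blind to $w_j(\sigma)$ for every $\sigma \in V'$. The term has type $(V',\rho+1)$, which proves the claim.

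  The function $\ind{y_j = \alpha}$ has type $(S,0)$. Applying the claim $R$ times writes it as a sum of functions of types $(V,R)$ with $|V| = \ell$. Such a function is $D$-blind to $w_j(\sigma)$ for any $\sigma \in V$.
\end{proof}

\begin{theorem}
  \label{Thm:narrow}
  Let $n \geq 2$, $t \geq 1$ and $k \geq (2^{\sqrt t}\log n)^{14}$. Every function in $\cls{t}$ with $n$ columns and at least $k$ players has a deterministic two-round protocol of cost $\mathcal{O}\big(n^{36\sqrt t/\log k} \cdot k \log(nk)\big)$.
\end{theorem}

\begin{proof}
  Choose a prime $q$ with $\sqrt k/2 < q < \sqrt k$, and let $\ell = \lceil \log n/\log q \rceil \leq 2\log n$. Since $k \geq 2^{14}$, we have $\log q \geq (\log k)/3$ and $p = \ell 2^R \leq 4k^{1/14} \leq q$. Lemma \ref{Lem:slice} gives a scheme with $pq < k$, whose number of columns lies between $n$ and $nk$. Using $R \leq 2\sqrt t$,
  \[ R\,2^{6\ell R} \leq 2^{7R}\, n^{6R/\log q} \leq k \cdot n^{36\sqrt t/\log k}. \]
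  The result follows from Proposition \ref{Prop:protocol}.
\end{proof}

\subsection{The Merging part}
\label{Sec:merge}

We now combine many copies of a scheme into one that has many more columns and a single short digest. The outcome is a scheme only in the following weaker sense.

\begin{definition}
  \label{Def:masked}
  Let $\zeta = \exp(2\pi\sqrt{-1}/m)$. A \emph{masked $(n,p,q,L)$-scheme}, with modulus $m$ and $\mu$ masks, consists of a layout and a digest $D$ of the sizes given in Definition \ref{Def:scheme}, and of functions $\theta_{j,1},\dots,\theta_{j,\mu}$ from tables to $\Z_m$ for each column $j$. For every $j$ and $\alpha$ there must be an identity
  \[ \ind{y_j = \alpha} = \sum_{\sigma \in S} \sum_{r=1}^{\mu} \zeta^{\theta_{j,r}(y)}\, h_{\sigma,r}(y), \]
  in which each $h_{\sigma,r}$ is $D$-blind to $w_j(\sigma)$.
\end{definition}

The masks $\theta_{j,r}$ may depend on the whole table, but not on $\alpha$. We need three elementary lemmas, which are proved in Appendix \ref{App:lemmas}. The first provides matching vectors for addresses that are much longer than the number $s$ of terms in the decoding identity.

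\begin{lemma}
  \label{Lem:mv}
  There is a constant $C_0$ with the following property. For every real $X \geq 2$ there are integers $m,s \geq 2$ with
  \[ \log m \leq C_0 X \log X \qquad\text{and}\qquad 2^X \lceil s\ln(2s) \rceil < m, \]
  complex numbers $c_0,\dots,c_{s-1}$, and, for each $\nu < m$, maps $u,v : \rn^\nu \to \Z_m^{(\nu+1)^2}$ such that
  \begin{equation}
    \label{Eq:decode}
    \sum_{\lambda=0}^{s-1} c_\lambda\, \zeta^{\lambda \ip{u(z')}{v(z)}} = \ind{z = z'} \qquad \text{for all } z,z' \in \rn^\nu.
  \end{equation}
\end{lemma}

The second says where to place the copies of the old scheme.

\begin{lemma}
  \label{Lem:rs}
  Let $P$ be a prime, and let $d,\Delta,N \geq 1$ be integers with $d\Delta^2 < P$ and $N \leq P$. Let $|Q| = P^{d+1}$ and $|Q'| = P^{d+2}$. There are a set $\Gamma$ of size $\Delta^d$ and injections $\psi_{\gamma,i} : Q \to Q'$, for $\gamma \in \Gamma$ and $i \in [N]$, with the following property. For all $\gamma \neq \gamma'$ and $\xi \in Q$, at most one $i$ satisfies $\psi_{\gamma,i}(\xi) \in \psi_{\gamma',i}(Q)$.
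\end{lemma}

The third keeps the number of masks small.

\begin{lemma}
  \label{Lem:cover}
  For all $N,s \geq 2$ there is a family $\mathcal{K}$ of at most $N+1$ maps $\kappa : [N] \to \{0,\dots,s-1\}$ such that every $I \subseteq [N]$ with $|I| \geq s\ln(2s)$ is mapped onto $\{0,\dots,s-1\}$ by some $\kappa \in \mathcal{K}$.
\end{lemma}

\begin{proposition}
  \label{Prop:merge}
  Let $X \geq 2$, and let $m,s$ be given by Lemma \ref{Lem:mv}. Let $P \geq m$ be a prime, and let $d,\Delta \geq 1$ be integers with $d\Delta^2 < P$. If there is an $(n,p,P^{d+1},L)$-scheme with $pL \leq 2^X$, then there is a masked $(\Delta^d n, p', P^{d+2}, L')$-scheme with modulus $m$, at most $m^2$ masks, $p' \leq m^2$ and $L' \leq m^3$.
\end{proposition}

\begin{proof}
  Write the identities of the given scheme as
  \begin{equation}
    \label{Eq:old}
    \ind{y_j = \alpha} = \sum_{\sigma \in S} F_{j,\alpha,\sigma}(D(y),y),
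  \end{equation}
  where $F_{j,\alpha,\sigma}(z,\cdot)$ is blind to $(\sigma,a_j(\sigma))$ for every $z$. Put $N = p\lceil s\ln(2s) \rceil$ and $\nu = NL$. Then $p \leq N \leq \nu < m \leq P$. Take $u,v$ from Lemma \ref{Lem:mv}, the injections $\psi_{\gamma,i}$ from Lemma \ref{Lem:rs}, and $\mathcal{K}$ from Lemma \ref{Lem:cover}.

  \medskip\noindent\textbf{The new layout and digest.} The columns are $\Gamma \times J$, the seats are $[N] \times S$, and
  \[ a_{(\gamma,j)}(i,\sigma) = \psi_{\gamma,i}(a_j(\sigma)) \in Q'. \]
  A table $y$ of this layout splits into tables $y^{\gamma,i} = (y_{(\gamma,j),(i,\sigma)})_{j,\sigma}$ of the old layout. Define the \emph{address} $Z_\gamma$ of the group $\gamma$, and the new digest $A$, by
  \[ Z_\gamma = \big(D(y^{\gamma,1}),\dots,D(y^{\gamma,N})\big) \in \rn^\nu, \qquad A = \sum_{\gamma \in \Gamma} u(Z_\gamma) \in \Z_m^{(\nu+1)^2}. \]
  There are $Np \leq m^2$ seats, and $A$ has length at most $m^2\lceil \log m \rceil \leq m^3$.

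  Fix a column $(\gamma,j)$, and let $w_{i,\sigma}$ be its player at seat $(i,\sigma)$. Fix also $\alpha = (\alpha_1,\dots,\alpha_N)$ with $\alpha_i \in (\rn^t)^S$.

  \medskip\noindent\textbf{Step 1: applying the old scheme $N$ times.} For $\vec\sigma \in S^N$ and $z = (z_1,\dots,z_N) \in (\rn^L)^N$, let
  \[ H_{\vec\sigma}(z) = \prod_{i=1}^N F_{j,\alpha_i,\sigma_i}(z_i, y^{\gamma,i}). \]
  Multiplying $N$ instances of (\ref{Eq:old}) gives
  \begin{equation}
    \label{Eq:product}
    \ind{y_{(\gamma,j)} = \alpha} = \sum_{\vec\sigma \in S^N} H_{\vec\sigma}(Z_\gamma).
  \end{equation}
  For fixed $z$, the function $H_{\vec\sigma}(z)$ of $y$ is blind to $w_{i,\sigma_i}$ for every $i$. Indeed, only the $i$-th factor involves the seat $(i,\sigma_i)$. Since $\psi_{\gamma,i}$ is injective, the entries of $y^{\gamma,i}$ that belong to $w_{i,\sigma_i}$ are exactly those that belong to $(\sigma_i,a_j(\sigma_i))$ in the old layout, and this factor ignores them.

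  \medskip\noindent\textbf{Step 2: what the players know about $u(Z_\gamma)$.} Let $\sigma \in S$ and $\gamma' \neq \gamma$. The address $Z_{\gamma'}$ depends only on the columns of the group $\gamma'$. An entry of such a column can belong to $w_{i,\sigma}$ only if $\psi_{\gamma,i}(a_j(\sigma)) \in \psi_{\gamma',i}(Q)$. By Lemma \ref{Lem:rs}, we can therefore choose an index $i(\sigma,\gamma') \in [N]$ such that $Z_{\gamma'}$ is blind to $w_{i,\sigma}$ for all $i \neq i(\sigma,\gamma')$.

  For $\sigma \in S$ and $\kappa \in \mathcal{K}$, define
  \[ B_{\sigma,\kappa} = \sum_{\gamma' \neq \gamma} \kappa(i(\sigma,\gamma'))\, u(Z_{\gamma'}), \qquad \theta_{\sigma,\kappa} = -\ip{B_{\sigma,\kappa}}{v(Z_\gamma)}. \]
  The $\theta_{\sigma,\kappa}$ are the masks of the column $(\gamma,j)$. They do not depend on $\alpha$, and there are at most $p(N+1) \leq m^2$ of them. For every $i \in [N]$,
  \begin{equation}
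    \label{Eq:line}
    B_{\sigma,\kappa} + \kappa(i)\, u(Z_\gamma) = \kappa(i) A + \sum_{\gamma' \neq \gamma} \big( \kappa(i(\sigma,\gamma')) - \kappa(i) \big)\, u(Z_{\gamma'}).
  \end{equation}
  The terms with $i(\sigma,\gamma') = i$ vanish, and the other terms of the sum are blind to $w_{i,\sigma}$. So the vector (\ref{Eq:line}) is $A$-blind to $w_{i,\sigma}$.

  \medskip\noindent\textbf{Step 3: decoding.} Consider one term $H_{\vec\sigma}(Z_\gamma)$ of (\ref{Eq:product}). Some seat $\sigma$ occurs in $\vec\sigma$ on a set $I$ of at least $N/p \geq s\ln(2s)$ positions. By Lemma \ref{Lem:cover} there are $\kappa \in \mathcal{K}$ and $i_0,\dots,i_{s-1} \in I$ with $\kappa(i_\lambda) = \lambda$. Let
  \[ G_\lambda = \sum_{z \in \rn^\nu} H_{\vec\sigma}(z)\, \zeta^{\ip{B_{\sigma,\kappa} + \lambda u(Z_\gamma)}{v(z)}}. \]
  By Steps 1 and 2, $G_\lambda$ is $A$-blind to $w_{i_\lambda,\sigma}$. By (\ref{Eq:decode}),
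  \[ \sum_{\lambda=0}^{s-1} c_\lambda G_\lambda = \sum_z H_{\vec\sigma}(z)\, \zeta^{\ip{B_{\sigma,\kappa}}{v(z)}}\, \ind{z = Z_\gamma} = \zeta^{-\theta_{\sigma,\kappa}} H_{\vec\sigma}(Z_\gamma). \]
  Hence $H_{\vec\sigma}(Z_\gamma) = \sum_\lambda \zeta^{\theta_{\sigma,\kappa}} c_\lambda G_\lambda$. Substitute this into (\ref{Eq:product}), and collect the terms that have the same seat and the same mask. This is the identity required by Definition \ref{Def:masked}.
\end{proof}

\subsection{The Unmasking part}
\label{Sec:unmask}

A mask may depend on all the players of its scheme. To remove the masks, we run many copies of the scheme on disjoint sets of players, and let each column use its own selection of $b$ copies. The masks of a different column then always miss one of these $b$ copies.

\begin{proposition}
  \label{Prop:unmask}
  Suppose that there is a masked $(n,p,q,L)$-scheme with modulus $m$ and $\mu$ masks, and let $b,P \geq 1$ be integers with $P^b \geq n$. Then there is an $(n, bp, Pq, L')$-scheme with $L' = L + \mu^b m \lceil \log(n+1) \rceil$.
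\end{proposition}

\begin{proof}
  Give the columns distinct words $\omega(j) \in [P]^b$. The new layout has the same columns, the seats $[b] \times S$, and the maps
  \[ a'_j(i,\sigma) = (\omega_i(j), a_j(\sigma)) \in [P] \times Q. \]
  For $(i,c) \in [b] \times [P]$, the \emph{region} $(i,c)$ is the set of players $((i,\sigma),(c,\xi))$ with $\sigma \in S$ and $\xi \in Q$. The regions are disjoint. Given a table $y$ of the new layout, define a table $y^{i,c}$ of the old layout by
  \[ y^{i,c}_{j,\sigma} = y_{j,(i,\sigma)} \ \text{ if } \omega_i(j) = c, \qquad y^{i,c}_{j,\sigma} = 0^t \ \text{ otherwise.} \]
  This table is blind to all players outside the region $(i,c)$. For $\vec r \in [\mu]^b$, let
  \[ \beta_{j,\vec r} = \prod_{i=1}^b \zeta^{\theta_{j,r_i}(y^{i,\omega_i(j)})}. \]
  The new digest $D'$ consists of
  \[ E = \bigoplus_{(i,c)} D(y^{i,c}) \qquad\text{and}\qquad T_{\vec r} = \sum_{j \in J} \beta_{j,\vec r} \quad (\vec r \in [\mu]^b). \]
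  Each $T_{\vec r}$ is a sum of $n$ powers of $\zeta$, so it is described by $m$ multiplicities in $\{0,\dots,n\}$. This gives the stated length.

  Fix $j$ and $\alpha = (\alpha_1,\dots,\alpha_b)$. The indicator $\ind{y_j = \alpha}$ is the product over $i$ of the indicators that column $j$ of $y^{i,\omega_i(j)}$ equals $\alpha_i$. Apply the masked scheme to each factor, and call $h^i_{\sigma,r}$ the functions that it provides for $(j,\alpha_i)$. We get
  \[ \ind{y_j = \alpha} = \sum_{\vec\sigma \in S^b} \sum_{\vec r \in [\mu]^b} \beta_{j,\vec r}\, H_{\vec\sigma,\vec r}, \qquad\text{where}\quad H_{\vec\sigma,\vec r} = \prod_{i=1}^b h^i_{\sigma_i,r_i}(y^{i,\omega_i(j)}). \]

  Fix $\vec\sigma$ and $\vec r$, and let $w_i$ be the player of column $j$ at seat $(i,\sigma_i)$. She lies in the region $(i,\omega_i(j))$. We claim that $H_{\vec\sigma,\vec r}$ is $D'$-blind to $w_i$ for \emph{every} $i$. The factors other than the $i$-th depend only on other regions. The $i$-th factor has the form $F(D(y^{i,\omega_i(j)}), y^{i,\omega_i(j)})$, where $F(z,\cdot)$ ignores the entries that belong to $w_i$. Finally, $D(y^{i,\omega_i(j)})$ is the XOR of $E$ and of the digests of the other regions, so it is $D'$-blind to $w_i$.

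  It remains to write
  \[ \beta_{j,\vec r}\, H_{\vec\sigma,\vec r} = T_{\vec r}\, H_{\vec\sigma,\vec r} - \sum_{j' \neq j} \beta_{j',\vec r}\, H_{\vec\sigma,\vec r}. \]
  The first term is $D'$-blind to $w_1$. For $j' \neq j$, choose $i$ with $\omega_i(j') \neq \omega_i(j)$. Then $\beta_{j',\vec r}$ is blind to the whole region $(i,\omega_i(j))$, so the term of $j'$ is $D'$-blind to $w_i$. Every term is thus $D'$-blind to some player of column $j$.
\end{proof}

\subsection{The Iteration part}
\label{Sec:iterate}

\begin{theorem}
  \label{Thm:wide}
  There is a constant $k_0$ such that the following holds for all integers $k \geq k_0$ and $a,t,n \geq 1$ with
  \[ \log(t\log k) \leq \frac{\log k}{(\log\log k)^{40a}}. \]
  Every function in $\cls{t}$ with $n$ columns and at least $k$ players has a deterministic two-round protocol of cost at most $n/k^a + \bo{k\log(nk)}$. The implied constant is absolute.
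\end{theorem}

\begin{proof}
  \textbf{Parameters.} Let $\tau = \log\log k$, which is large when $k_0$ is. The hypothesis gives $\tau^{40a} \leq 2^\tau$, and so $40a \leq \tau$. Put
  \[ \Lambda = 9a \leq \tau, \qquad \Delta = \lfloor k^{1/(7\Lambda)} \rfloor, \qquad X_\ell = \tau^{4\ell}\log(t\log k) \quad (0 \leq \ell \leq \Lambda). \]
  Since $k^{1/(56\Lambda)} \geq 2$, we have $\Delta \geq k^{1/(8\Lambda)}$. By the hypothesis,
  \begin{equation}
    \label{Eq:budget}
    \tau \leq X_0 \leq X_\Lambda \leq \frac{\log k}{\tau^{4a}} \leq \frac{\log k}{8\Lambda} \leq \log\Delta.
  \end{equation}
  In particular $\Delta \geq \log k \geq 4\Lambda$. Choose a prime $P$ with $2\Lambda\Delta^2 < P \leq 4\Lambda\Delta^2 \leq \Delta^3$.

  We show by induction that for $0 \leq \ell \leq \Lambda$ there is a $(\Delta^{\ell^2}, p_\ell, P^{2\ell+2}, L_\ell)$-scheme with $p_\ell L_\ell \leq 2^{X_\ell}$.

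  \medskip\noindent\textbf{Base case.} Take one column, one seat and any $Q$ of size $P^2$, and let the digest be the unique entry. Then $p_0 L_0 = t \leq 2^{X_0}$.

  \medskip\noindent\textbf{Induction step.} Let $\ell < \Lambda$, and take $m$ from Lemma \ref{Lem:mv} with $X = X_\ell$. By (\ref{Eq:budget}) we have $\log X_\ell \leq \tau$, so
  \[ \tau \leq X_\ell < \log m \leq C_0 \tau X_\ell \leq X_{\ell+1} \leq \log\Delta. \]
  Thus $\log k < m < P$. Apply Proposition \ref{Prop:merge} with $d = 2\ell+1 < 2\Lambda$. It gives a masked scheme with $n' = \Delta^{(\ell+1)^2}$ columns and $|Q| = P^{2\ell+3}$.

  Now apply Proposition \ref{Prop:unmask} with $b = \Lambda^2$, which is allowed because $P^b \geq n'$. We obtain a scheme with $n'$ columns and $|Q| = P^{2\ell+4}$. As $n' \leq k^\Lambda$, we have $\lceil \log(n'+1) \rceil \leq \log^2 k \leq m^2$. Therefore
  \[ p_{\ell+1} L_{\ell+1} \leq b m^2 \left( m^3 + m^{2b+3} \right) \leq m^{4b}. \]
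  The logarithm of the right-hand side is at most $4\tau^2 \cdot C_0\tau X_\ell \leq X_{\ell+1}$, once $\tau \geq 4C_0$. This completes the induction.

  \medskip\noindent\textbf{The protocol.} By (\ref{Eq:budget}), the last scheme has $p_\Lambda, L_\Lambda \leq \Delta$. Its number of players is
  \[ p_\Lambda P^{2\Lambda+2} \leq \Delta^{6\Lambda+7} < \Delta^{7\Lambda} \leq k. \]
  Proposition \ref{Prop:protocol} gives a protocol of cost at most $n/\Delta^{\Lambda^2-1} + \Delta + \bo{k\log(nk)}$. Finally, $\Delta \leq k$ and
  \[ \Delta^{\Lambda^2-1} \geq k^{(\Lambda^2-1)/(8\Lambda)} \geq k^{\Lambda/9} = k^a. \qedhere \]
\end{proof}

\begin{corollary}
  Fix $\varepsilon,\eta \in (0,1)$, let $n$ be large, and consider any function in $\cls{t}$ with $n$ columns.
  \begin{enumerate}
    \item[(a)] Let $c = 40\lceil 2/\varepsilon \rceil + 1$. If $t \leq n^{1/(\log\log n)^c}$ and there are at least $n^\varepsilon$ players, the function has a deterministic two-round protocol of cost $\bo{n^\varepsilon}$.
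    \item[(b)] If $t \leq 2^{(\log n)^{1-\eta}}$, then $n^{\bo{\log\log\log n/\log\log n}}$ players and as many bits suffice.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (a), apply Theorem \ref{Thm:wide} with $k = \lceil n^{\varepsilon/2} \rceil$ and $a = \lceil 2/\varepsilon \rceil$. For (b), take $a = \lfloor \frac{\eta}{50} \cdot \frac{\log\log n}{\log\log\log n} \rfloor$ and $k = \lceil n^{1/a} \rceil$. Then $(\log\log k)^{40a} \leq (\log n)^{4\eta/5}$, so the hypothesis of the theorem holds. In both cases $n/k^a \leq 1$.
\end{proof}

\begin{corollary}
  Let $k,a,t$ be as in Theorem \ref{Thm:wide}. For every $g : (\rn^t)^k \to \rn$ and every $n$,
  \[ \disc(g^{\oplus n}) \geq 2^{-n/k^a - \bo{k\log(nk)}}. \]
\end{corollary}

\begin{proof}
  Let $c$ be the cost of the protocol of Theorem \ref{Thm:wide} for $g^{\oplus n}$. Some transcript is produced by at least a $2^{-c}$ fraction of the inputs, and $g^{\oplus n}$ is constant on these inputs. Their indicator is a product of $k$ functions with values in $\rn$, the $i$-th of which does not depend on row $i$. Replace the factors independently by random $\pm1$-valued functions that have the same expectations and ignore the same rows. By averaging, $\disc(g^{\oplus n}) \geq 2^{-c}$.
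\end{proof}

\section{Conclusion and Open Problems}

We have shown that NOF players can evaluate a symmetric function of many arbitrary blocks far more cheaply than multiplexing allows, with exponentially fewer players than guessing requires. In particular, for blocks of polylogarithmic width, no choice of inner functions yields a polynomial lower bound against polynomially many players.

The first open question is whether our protocols can be made simultaneous. The replies depend on the digest in a complicated way, and we do not see how a referee could account for this afterwards. The second is the true amortized saving for arbitrary inner functions. It is now known to be superpolynomial in $k$ for the widths considered here, and it is at most $\mathcal{O}(4^k t)$ by \cite{BNS92}. If it is $2^{k^{\Omega(1)}}$ whenever $t$ is a small power of $k$, with a small additive overhead, then composed functions of polylogarithmic width would not even be polynomially hard for polylogarithmically many players.

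Finally, for constant $a$, the only reason why Theorem \ref{Thm:wide} stops short of $t = k^{\Omega(1)}$ is the factor $\log X$ in Lemma \ref{Lem:mv}. Private information retrieval with few servers has recently been improved \cite{GR26,PSM26}. We do not know whether those constructions can remove this factor, or tolerate other columns that meet a committee more than once.

\appendix

\section{Lemmas for the Merging part}
\label{App:lemmas}

\begin{proof}[Proof of Lemma \ref{Lem:mv}]
  Let $m$ be the product of the first $r \geq 2$ odd primes $p_1,\dots,p_r$. By Chebyshev's bounds, $\log m = \bo{r\log r}$. Let $s$ be the number of squares in $\Z_m$, including $0$. By the Chinese remainder theorem,
  \[ s = \prod_{i=1}^r \frac{p_i+1}{2} \leq (2/3)^r m. \]
  Hence $\lceil s\ln(2s) \rceil = \bo{(3/4)^r m}$. Taking $r = \lceil CX \rceil$ for a large enough absolute constant $C$ gives both inequalities of the lemma.

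  Define $c_0,\dots,c_{s-1}$ by the polynomial identity
  \[ \sum_{\lambda=0}^{s-1} c_\lambda T^\lambda = \prod_{x} \frac{T - \zeta^x}{1 - \zeta^x}, \]
  where $x$ ranges over the nonzero squares of $\Z_m$. For $z \in \rn^\nu$ of Hamming weight $|z|$, let
  \[ \bar u(z) = (|z|, 1-2z_1, \dots, 1-2z_\nu), \qquad \bar v(z) = (1, z_1, \dots, z_\nu). \]
  Then $\ip{\bar u(z')}{\bar v(z)}$ is the Hamming distance $\delta$ between $z$ and $z'$. Put $u = \bar u \otimes \bar u$ and $v = \bar v \otimes \bar v$, reduced modulo $m$, so that $\ip{u(z')}{v(z)} = \delta^2$ in $\Z_m$. Since $m$ is squarefree and $0 \leq \delta \leq \nu < m$, this square is zero exactly when $z = z'$. Evaluating the polynomial at $T = \zeta^{\delta^2}$ gives (\ref{Eq:decode}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:rs}]
  Let $\Gamma = [\Delta]^d \subseteq \Z^d$, and identify $Q'$ with $\F_P \times \F_P^d \times \F_P$. For $\gamma \in \Gamma$, define a vector and a nonzero linear form on $Q'$ by
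  \[ e_\gamma = (1, \gamma, \|\gamma\|^2), \qquad \varphi_\gamma(x_0,x,x_1) = \|\gamma\|^2 x_0 - 2\ip{\gamma}{x} + x_1. \]
  Then $\varphi_{\gamma'}(e_\gamma) = \|\gamma - \gamma'\|^2$. As $d\Delta^2 < P$, this vanishes in $\F_P$ exactly when $\gamma = \gamma'$.

  The kernel of $\varphi_\gamma$ has $P^{d+1}$ elements. Fix a bijection $\psi_\gamma$ from $Q$ to this kernel, and let $\psi_{\gamma,i}(\xi) = \psi_\gamma(\xi) + i\, e_\gamma$. Each $\psi_{\gamma,i}$ is again a bijection from $Q$ to $\ker\varphi_\gamma$. For $\gamma' \neq \gamma$, the condition $\psi_{\gamma,i}(\xi) \in \psi_{\gamma',i}(Q)$ therefore reads
  \[ \varphi_{\gamma'}(\psi_\gamma(\xi)) + i\,\|\gamma - \gamma'\|^2 = 0 \quad \text{in } \F_P. \]
  This equation has one solution $i$ modulo $P$, and $N \leq P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:cover}]
  Let $|I| \geq s\ln(2s)$. A uniformly random map misses some value on $I$ with probability at most $s(1-1/s)^{|I|} \leq 1/2$. So $N+1$ independent maps all fail on $I$ with probability at most $2^{-N-1}$. There are at most $2^N$ sets $I$, and a union bound shows that the required family exists.
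\end{proof}

\end{document}
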